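# Optimal Algorithmic Meta-Theorems for Monotone Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well a monotone submodular function, given by a value oracle, can be maximized over the solutions of a logical formula on a graph. Let $\rho_0=1$ and $\rho_{d+1}=1-e^{-\rho_d}$. We prove three results.

(1) For first-order constraints, we find the optimal fixed-parameter approximation factor on every hereditary graph class. It is $1/\rho_d$, where $d$ is the largest depth of trees that the class encodes. If there is no largest depth, no constant factor is possible.

(2) For monadic second-order constraints on graphs of bounded treewidth, the optimal factor in time $2^{O(n^\gamma)}$ is $1/\rho_d$ whenever $1/(d+1)\le\gamma<1/d$. In quasi-polynomial time it is $\Theta(\log n/\log\log n)$, and $O(\log n)$ is attained in almost linear time.

(3) On a minor-closed class, every monadic second-order constraint has a polynomial-time constant-factor approximation if and only if the class excludes a forest. In that case linear time suffices.

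The algorithms are deterministic. The lower bounds are unconditional and hold for randomized algorithms.

## 1 Introduction

### 1.1 Problems and Results

Ishihata, Maehara and Rigaux [21] introduced the following two problems. Throughout, an *objective* is a nonnegative monotone submodular set function.

**Definition 1.1.** The input is an $n$-vertex graph $G$ and an objective $f$ on $V(G)$.

- For a first-order (FO) formula $\phi(x_1,\dots,x_k)$, the *FO-constrained problem* is to maximize $f(\{u_1,\dots,u_k\})$ subject to $G\models\phi(u_1,\dots,u_k)$.
- For a monadic second-order (MSO) formula $\phi(X)$, the *MSO-constrained problem* is to maximize $f(U)$ subject to $G\models\phi(U)$.

We let the input graph carry vertex colors (unary predicates) that the formula may mention. A graph class restricts only the underlying graph.

The objective is accessed by value queries. A query, an arithmetic operation, and a change of one element of the queried set each take unit time. An algorithm has *factor* $\alpha$ if it outputs a feasible set, whenever one exists, of expected value at least $\mathrm{OPT}/\alpha$. Algorithms and hidden constants may depend on the class, the formula and $\epsilon$.

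The factors obtained in [21] are $O(\log n)$ for MSO on bounded treewidth, $2$ for FO on low degree, and $O(\log k)$ for FO on bounded expansion. We ask when a constant factor is possible, and what the best constant is. The answers involve the sequence
$$\rho_0=1,\qquad \rho_{d+1}=1-e^{-\rho_d}.$$
Here $\rho_d$ is the probability that a branching process with Poisson(1) offspring survives for $d$ generations. The numbers $1/\rho_1,1/\rho_2,1/\rho_3$ are about $1.582$, $2.134$ and $2.673$. From $\frac1x+\frac12\le\frac1{1-e^{-x}}\le\frac1x+1$ we get
$$1+d/2\le 1/\rho_d\le 1+d. \tag{1.1}$$

Exhaustive search solves each FO-constrained problem in polynomial time. The question for FO is therefore what can be done with an exponent independent of the formula. This is governed by one invariant of the class.

**Definition 1.2 (Rank).** A *$(d,t)$-array* in a colored graph is a family of distinct vertices $v_a$, $a\in[t]^d$. Formulas $\eta_1(x,y),\dots,\eta_{d-1}(x,y)$ *define* the array if $\eta_j(v_a,v_{a'})$ holds exactly when $a$ and $a'$ agree in their first $j$ coordinates.

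A class *encodes depth $d$* if there are fixed FO formulas that, for every $t$, define a $(d,t)$-array in a coloring of some graph of the class. Its *rank* is the supremum of these $d\ge1$, or $0$ if there is none.

Infinite classes of bounded degree have rank $1$, and the graphs of pathwidth at most $p$ have rank $p+1$ (Remark 3.7). Forests and planar graphs have infinite rank. A class is *hereditary* if it is closed under taking induced subgraphs.

**Theorem 1.1.** *Let $\mathcal G$ be a hereditary class, $d\ge1$ and $\epsilon>0$.*

*(a) If $\mathcal G$ has rank at most $d$, then every FO-constrained problem on $\mathcal G$ has an algorithm with factor $1/\rho_d+\epsilon$ that takes $O(n^{5+\epsilon})$ time and makes $O(n^{1+\epsilon})$ queries.*

*(b) If $\mathcal G$ has rank at least $d$, then for every $c$ there is an FO-constrained problem on $\mathcal G$ for which no algorithm with $O(n^c)$ queries has factor $1/\rho_d-\epsilon$.*

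So the optimal factor of every hereditary class, sparse or dense, lies in the discrete set $\{1,\,1/\rho_1,\,1/\rho_2,\dots,\infty\}$. For MSO, the same numbers describe the trade-off between time and approximation.

**Theorem 1.2.** *Let $d\ge1$ and $\epsilon>0$ be fixed. The upper bounds below hold for every MSO-constrained problem on a class of bounded treewidth. The lower bounds hold for one fixed formula on trees.*

*(a) Factor $1/\rho_d+\epsilon$ is attained in time $2^{O(n^{1/(d+1)})}$. No algorithm with $2^{o(n^{1/d})}$ queries has factor $1/\rho_d-\epsilon$.*

*(b) Factor $O(\log n/\log\log n)$ is attained in time $n^{O(\log^\epsilon n)}$. No algorithm with quasi-polynomially many queries has factor $o(\log n/\log\log n)$.*

*(c) Factor $O(\log n)$ is attained in time $O(n^{1+\epsilon})$.*

**Theorem 1.3.** *Let $\mathcal G$ be a minor-closed class. If $\mathcal G$ excludes a forest, then every MSO-constrained problem on $\mathcal G$ has a constant-factor algorithm that takes $O(n)$ time. Otherwise, some MSO-constrained problem on $\mathcal G$ has no constant-factor algorithm with quasi-polynomially many queries.*

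Two questions are not settled here. For polynomial time on trees, a gap of order $\log\log n$ remains between Theorem 1.2(b) and (c). For FO on classes of infinite rank, we prove only lower bounds.

### 1.2 Background and Motivation

#### 1.2.1 Submodular maximization

The question behind [21] is which constraints allow efficient approximation. For cardinality and matroid constraints, the optimal factor is $1/\rho_1$ [6, 23].

For paths and trees in graphs, the recursive greedy method of Chekuri and Pál [7] gives logarithmic factors. Ghuge and Nagarajan [17] reach $O(\log n/\log\log n)$ in quasi-polynomial time for submodular tree orienteering, so the upper bound in Theorem 1.2(b) has a familiar form. Nearly logarithmic hardness for such problems comes from the group Steiner tree problem [18, 20]; see [8] for a recent application. Those bounds rest on complexity assumptions and do not determine constants.

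Section 2 builds on several of these ideas. One level of our algorithm is the tabular greedy algorithm of Streeter, Golovin and Krause [27]. The map $\beta\mapsto1-e^{-\beta}$ is known from continuous greedy with an approximate subroutine [6]. One level of our lower bound hides a good solution in a symmetric function, as in [22, 23]. Stacking levels along a tree follows Halperin and Krauthgamer [20].

#### 1.2.2 Algorithmic meta-theorems

MSO model checking and linear optimization take linear time on bounded treewidth [1, 9]. FO model checking is fixed-parameter tractable on monadically stable classes [10] and, by a recent theorem, on all monadically dependent classes [11]. Our results show that constant-factor submodular maximization has a much narrower range, and they locate its boundary.

| Logic | Class | Time and factor in [21] | Time and factor here | Lower bound here |
|---|---|---|---|---|
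| FO | low degree | $n^{1+\epsilon}$, $2$ | $n^{1+\epsilon}$, $1/\rho_1+\epsilon$ | $1/\rho_1$ |
| FO | hereditary, rank $d$ | | $n^{5+\epsilon}$, $1/\rho_d+\epsilon$ | $1/\rho_d$ |
| FO | forests | $n^{O(\log k)}$, $O(\log k)$ | | $\Omega(\log k/\log\log k)$ |
| MSO | bounded pathwidth | $n^{O(1)}$, $O(\log n)$ | $n$, $O(1)$ | |
| MSO | bounded treewidth | $n^{O(1)}$, $O(\log n)$ | $n^{1+\epsilon}$, $O(\log n)$ | $\Omega(\log n/\log\log n)$ |
| MSO | bounded treewidth | | $2^{O(n^{1/(d+1)})}$, $1/\rho_d+\epsilon$ | $1/\rho_d$ |

*Table 1. The exponent in $n^{O(1)}$ depends on the formula and the width. For the first and third rows, see Remarks 3.10 and 3.11.*

Up to a shift in counting depth, our rank is the transduction rank discussed by Gajarský, Pilipczuk, Sokołowski, Stamoulis and Toruńczyk [16]. They characterize its sparse counterpart, tree rank, by a game in which batches of vertices are deleted. Theorem 3.5 gives a corresponding characterization for dense classes. Its key step, Lemma 3.6, explores the Flipper game [15] by branching over a packing of balls, as does Eleftheriadis's proof of flip-packability [12].

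### 1.3 Difficulty of the Problems

**The FO algorithm.** Recursive greedy adds $1$ to the factor at each level, and centroid splitting creates about $\log k$ levels. The optimal loss is only about $1/2$ per level, and the number of levels must equal the rank exactly. Moreover, the suspect-and-recurse method of [21] repairs conflicts in a single greedy pass. We keep many alternatives for each part of a solution, and every combination of them must be feasible.

**The FO lower bound.** A class might encode an array only inside an enormous graph. A query budget polynomial in the size of that graph would then allow exhaustive search of the array. We must show that polynomial-size encodings always exist.

**MSO on bounded pathwidth.** Centroid recursion has logarithmic depth even on a path. Constant depth requires splitting a path into unboundedly many parts, without enumerating the automaton states between them.

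### 1.4 Proof Outlines

Section 2 studies families built from explicit lists by $d$ levels of unions and products. Its two lemmas identify $1/\rho_d$ as the optimal factor for them.

**Theorem 1.1.** A class of rank $d$ decomposes in $d$ rounds, each of which complements edges between a few vertex sets and then restricts to a ball. Locality turns each round into one level of products. If $d-1$ rounds do not suffice, we extract a small induced subgraph that carries the hard instance of Section 2.

**Theorem 1.2.** We split the tree underlying an automaton into about $n^{1/(d+1)}$ fragments, repeat this $d$ times, and enumerate the boundary states. This gives $d$ levels of products. For almost linear time, we split into a constant number of fragments and share recursive calls among the choices of states.

**Theorem 1.3.** Simon's factorization theorem decomposes a path to constant depth. At a node with many children, the automaton's transition relation is idempotent. Within one strongly connected class of states, the choices in alternate children are then independent, so greedy selection applies.

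## 2 Nested Constraints

### 2.1 Preliminaries

For an objective $f$, write $f(S\mid X)=f(S\cup X)-f(X)$. This is an objective as a function of $S$, and it is nonincreasing in $X$. Objectives are subadditive, so
$$\sum_i f(O_i\mid X)\ \ge\ f\Big(\bigcup_i O_i\Big)-f(X). \tag{2.1}$$

We represent set families by expressions, a variant of factorized representations [24].

An *expression of depth $0$* is a nonempty list of sets, and its *size* is its length. An *expression of depth $d\ge1$* is a nonempty list of *products*. A product is a nonempty tuple $(E_1,\dots,E_\ell)$ of expressions of depth $d-1$, and it represents all sets $S_1\cup\dots\cup S_\ell$ with $S_i$ represented by $E_i$. The expression represents the union of the families of its products. Its size is the sum of the sizes of all their factors.

An expression has *fan-in $m$* if every product at every level has at most $m$ factors. Concatenating expressions of equal depth represents the union of their families without increasing the depth.

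### 2.2 The Algorithm

**Lemma 2.1.** *Given an objective $f$, an integer $T\ge1$, and an expression of depth $d$, fan-in $m$ and size $s$, one can find a represented set of value at least $(\rho_d-d/T)\,\mathrm{OPT}$ with at most $(3T^{m+1})^d s$ queries. The additional time per query is polynomial in $d$, $m$, $\log T$ and the largest size of a represented set.*

*Proof.* Put $\beta_0=1$ and $\beta_{j+1}=1-(1+\beta_j/T)^{-T}$. For $\beta\in[0,1]$,
$$(1+\beta/T)^{-T}\le e^{-\beta+1/(2T)}\le e^{-\beta}+1/T.$$
The map $x\mapsto1-e^{-x}$ is increasing and $1$-Lipschitz on $[0,1]$, so $\beta_d\ge\rho_d-d/T$.

We obtain the fraction $\beta_d$ of the optimum by induction on $d$. At depth $0$, evaluate every set. At depth $d\ge1$, run the following procedure on every product and keep the best result.

**Algorithm 1** (one product $(E_1,\dots,E_\ell)$). Expectations are over a uniform $c\in[T]^\ell$ and are computed by enumeration.

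1. For $t=1,\dots,T$, and within each $t$ for $i=1,\dots,\ell$:
   - Let $X_{i,t}(c)$ be the union of the sets $S_{j,c_j}$ with $c_j<t$, or with $c_j=t$ and $j<i$.
   - Compute $S_{i,t}$ recursively from $E_i$, using the objective $g_{i,t}(S)=\mathbb E[\,f(S\mid X_{i,t})\mid c_i=t\,]$.
2. Return the best of the sets $S_{1,c_1}\cup\dots\cup S_{\ell,c_\ell}$, $c\in[T]^\ell$.

Let $O=O_1\cup\dots\cup O_\ell$ be optimal for the product, and let $\beta=\beta_{d-1}$. Put $Y_t=\bigcup_{j:c_j\le t}S_{j,c_j}$ and $F_t=\mathbb E f(Y_t)$. Telescoping and the induction hypothesis give
$$F_t-F_{t-1}=\frac1T\sum_i g_{i,t}(S_{i,t})\ \ge\ \frac\beta T\sum_i g_{i,t}(O_i).$$

Let $Y_{t,i}$ be the union defining $Y_t$ with the index $j=i$ omitted. It is independent of $c_i$, is contained in $Y_t$, and contains $X_{i,t}$ when $c_i=t$. Hence
$$g_{i,t}(O_i)\ge\mathbb E f(O_i\mid Y_{t,i})\ge\mathbb E f(O_i\mid Y_t).$$
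By (2.1), $F_t-F_{t-1}\ge\frac\beta T(f(O)-F_t)$. Therefore $f(O)-F_T\le(1+\beta/T)^{-T}f(O)$. The returned set has value at least $F_T\ge\beta_d f(O)$.

One evaluation of $g_{i,t}$ costs at most $2T^m$ queries. A product of size $s'$ thus costs at most $2T^{m+1}(3T^{m+1})^{d-1}s'+T^m\le(3T^{m+1})^ds'$ queries. ∎

### 2.3 The Lower Bound

Let $b,N\ge2$. Consider the tree of words of length at most $d$ over the alphabet $[b]\times[N]$. The children of an internal node $v$ form $b$ groups of $N$ nodes each.

A *selector* $\sigma$ selects one child from every group of every internal node. Let $L_\sigma$ be the set of the $b^d$ leaves reached from the root through selected children. Let $\mathcal H(d,b,N)$ be the family of all sets $L_\sigma$.

**Lemma 2.2.** *Let $0<\delta<1$. Every randomized algorithm that maximizes objectives over $\mathcal H(d,b,N)$ with at most $M$ queries has factor at least*
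$$\frac{1-d\delta}{\rho_d+\xi},\qquad\text{where}\quad \xi=(M+1)(bN)^d\Big(\frac{e}{\delta^2N}\Big)^{\delta b}.$$

*Proof.* Choose a selector $\sigma$ uniformly at random. Define
$$h(y)=\begin{cases}e^{-y}&0\le y\le\delta,\\ e^{-\delta}(1+\delta-y)&\delta\le y\le1.\end{cases}$$
Each node $v$ gets two functions $g_v$ and $f_v$ from sets of leaves to $[0,1]$. At a leaf, both are the indicator of $v\in S$. At an internal node, with $u$ ranging over its children, put
$$y_v=\frac1b\sum_{u\text{ selected}}f_u,\qquad z_v=\frac1b\sum_{u\text{ not selected}}f_u,$$
$$g_v=\min\Big\{1-\delta,\ 1-\exp\Big(-\frac1b\sum_u g_u\Big)\Big\},\qquad f_v=\min\big\{1-\delta,\ 1-e^{-z_v}h(y_v)\big\}.$$
Let $g$ and $f$ be the functions at the root. Note that $g$ does not depend on $\sigma$.

*Both functions are objectives.* The function $h$ is continuously differentiable, positive, decreasing and convex. So both partial derivatives of $\Phi(y,z)=1-e^{-z}h(y)$ are nonnegative and nonincreasing in both arguments.

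Assume inductively that both coordinates of $p=(y_v,z_v)$ are objectives. The marginal value of a leaf $x$ at $S$ for $\Phi\circ p$ is
$$\int_0^1\nabla\Phi\big((1-\theta)p(S)+\theta p(S\cup\{x\})\big)\cdot\big(p(S\cup\{x\})-p(S)\big)\,d\theta .$$
Both vectors in the inner product are nonnegative and nonincreasing in $S$. Thus $\Phi\circ p$ is an objective, and so is its truncation $f_v$. The same argument applies to $g_v$.

*The values differ.* A feasible set has leaves below at most $b$ children of any node. By induction on height, $g(S)\le\rho_d$ for every feasible $S$. On the other hand, $1-h(y)\ge y-\delta$ on $[0,1]$, so $f_v\ge y_v-\delta$. This gives $f(L_\sigma)\ge1-d\delta$.

*A fixed query rarely sees a difference.* Fix a set $S$ of leaves. Call an internal node *bad* if its children satisfy
$$\sum_u g_u(S)\le b/\delta\qquad\text{and}\qquad\sum_{u\text{ selected}}g_u(S)>\delta b .$$
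The first condition does not depend on $\sigma$. When it holds, the second sum consists of $b$ independent variables in $[0,1]$ with total mean at most $b/(\delta N)$. By the Chernoff bound, the node is bad with probability at most $(e/(\delta^2N))^{\delta b}$. There are at most $(bN)^d$ internal nodes.

If no node is bad, then $f_v(S)=g_v(S)$ for all $v$, by induction on height. Indeed, if $y_v(S)\le\delta$, the two formulas coincide. Otherwise $y_v(S)+z_v(S)>1/\delta$. Then $z_v(S)>1/\delta-1\ge\ln(1/\delta)$, and both values equal $1-\delta$.

Finally, fix the algorithm's random bits and run it on $g$. Its queries and its output are at most $M+1$ sets that do not depend on $\sigma$. With probability at least $1-\xi$, the functions $f$ and $g$ agree on all of them. In that event the run on $f$ is identical, and its output has value at most $\rho_d$. The expected value of the output on $f$ is therefore at most $\rho_d+\xi$. ∎

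## 3 First-Order Logic on Hereditary Classes

### 3.1 Preliminaries

#### 3.1.1 Locality

Write $B_H(v,r)$ for the ball of radius $r$ around $v$ in a graph $H$. For a tuple or a set of centers, take the union of their balls.

The *$q$-type* of a tuple is the set of formulas of quantifier rank at most $q$ that it satisfies. For a fixed set of colors and a fixed tuple length, there are finitely many $q$-types. Each is defined by one formula of quantifier rank $q$.

**Theorem 3.1 (Gaifman [14]; Feferman and Vaught [13]).**

*(i) For all $k,q$ there are $r,q'$, independent of the number of colors, with the following property. Let $\phi(\bar x)$ have at most $k$ free variables and quantifier rank at most $q$. For every colored graph $H$ there is a formula $\psi(\bar x)$ of quantifier rank at most $q'$ such that*
$$H\models\phi(\bar u)\iff H[U]\models\psi(\bar u)\qquad\text{whenever }B_H(\bar u,r)\subseteq U.$$
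*The formula $\psi$ is found by evaluating in $H$ a finite list of sentences that depends only on $\phi$.*

*(ii) The $q$-type of $(\bar u_1,\dots,\bar u_\ell)$ in the disjoint union of $H_1,\dots,H_\ell$ is determined by the $q$-types of the tuples $\bar u_j$ in $H_j$.*

#### 3.1.2 Flips and Monadic Stability

Let $\mathcal P$ be a partition of $V(G)$. A *$\mathcal P$-flip* of $G$ is obtained by complementing adjacency between some pairs of parts, where a part may be paired with itself. It is an *$m$-flip* if $|\mathcal P|\le m$.

We *record* an $m$-flip by coloring each vertex with its part and with the set of parts flipped against it. Each of the two edge relations is then definable from the other without quantifiers, also in induced subgraphs.

For $S\subseteq V(G)$, the partition $\mathcal P_S$ has the vertices of $S$ as singletons and groups the other vertices by their neighborhoods in $S$. An *$S$-flip* is a $\mathcal P_S$-flip. Some $S$-flip isolates every vertex of $S$. Let $\mathrm{dist}_S(u,v)$ be the largest distance between $u$ and $v$ in an $S$-flip.

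A class is *monadically stable* if no FO formula $\eta(x,y)$ linearly orders arbitrarily large vertex sets in colorings of its graphs. Such a class has bounded VC-dimension, and for fixed $m$ its $m$-flips form a monadically stable class. We use three known theorems.

**Theorem 3.2 (Gajarský et al. [15], as formulated in [12]).** *Consider the following game of radius $r$ on $G$. Positions are pairs $(U,S)$, starting from $(V(G),\emptyset)$. In each round, Flipper adds a vertex to $S$. The opponent then picks $u\in U$, and $U$ becomes $\{v\in U:\mathrm{dist}_S(u,v)\le r\}$. Flipper wins when $U\subseteq S$.*

*For every monadically stable class and every $r$, there is $\ell$ such that Flipper wins within $\ell$ rounds on every graph of the class.*

**Theorem 3.3 (Bonnet et al. [4]).**

*(i) For every graph $G$ and partition $\mathcal P$ with $p$ parts, there is a $p2^p$-flip $G^{\mathcal P}$ of $G$ such that $\mathrm{dist}_H\le6\,\mathrm{dist}_{G^{\mathcal P}}$ for every $\mathcal P$-flip $H$ of $G$.*

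*(ii) If $G$ has VC-dimension at most $D$, then for every $m$-flip $H$ of $G$ there are a set $S$ of size $O(Dm^2)$ and an $S$-flip $H'$ of $G$ with $\mathrm{dist}_H\le5\,\mathrm{dist}_{H'}$.*

An *$r$-cover with overlap $w$* is a family of vertex sets, called *clusters*, with three properties. Every ball of radius $r$ lies in a cluster. Any two vertices of a cluster are at distance at most $4r$. Every vertex lies in at most $w$ clusters.

An *$r$-subdivided clique* is obtained from a clique by placing $r$ new vertices on every edge. An *$r$-web* is obtained from it by turning the neighborhood of every original vertex into a clique.

**Theorem 3.4 (Dreier et al. [10]).**

*(i) On a monadically stable class, for every $\epsilon>0$, a fixed FO sentence can be evaluated in $O(n^{5+\epsilon})$ time. For fixed $r$, an $r$-cover with overlap $O(n^\epsilon)$ can be computed in $O(n^{4+\epsilon})$ time.*

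*(ii) A hereditary class that is not monadically stable satisfies one of the following.*

- *For every $\ell$, it contains a graph on vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ in which $a_ib_j$ is an edge exactly when $i\le j$.*
- *For some $m,r\ge2$, it contains an $m$-flip of every $r$-subdivided clique, or an $m$-flip of every $r$-web.*

Part (i) applies to colored graphs, since encoding colors by pendant gadgets preserves monadic stability.

### 3.2 The Structure of Classes of Finite Rank

Let $\mathcal D_0(r,m)$ be the class of graphs with at most $m$ vertices. Let $G\in\mathcal D_{d+1}(r,m)$ if $G$ has an $m$-flip $H$ such that
$$G[B_H(v,r)]\in\mathcal D_d(r,m)\quad\text{for every vertex }v.$$
By induction on $d$, these classes are hereditary, and they grow when $r$ decreases or $m$ increases.

A class encodes depth $d$ *polynomially* if the graphs in Definition 1.2 can be chosen with $t^{O(1)}$ vertices.

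**Theorem 3.5.** *For a hereditary class $\mathcal G$ and $d\ge0$, the following are equivalent.*

1. *$\mathcal G$ has rank at most $d$.*
2. *$\mathcal G$ does not encode depth $d+1$ polynomially.*
3. *$\mathcal G$ is monadically stable, and for every $r$ there is $m$ with $\mathcal G\subseteq\mathcal D_d(r,m)$.*

The proof uses the following lemma. It is essential that $s$ does not depend on $t$, because $s$ determines the formulas of the encoding.

**Lemma 3.6.** *Let $\mathcal G$ be monadically stable. For every $r$ there is $s$ such that for every $t$ there is $m$ with the following property. If $G\in\mathcal G$ and $\mathcal A$ is a family of vertex sets of size at least two, then one of the following holds.*

*(i) In some $m$-flip of $G$, no ball of radius $r$ contains a member of $\mathcal A$.*

*(ii) Some $s$-flip of $G$ has $t$ vertices at pairwise distance more than $12r+1$ whose balls of radius $6r$ each contain a member of $\mathcal A$.*

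*Proof.* Fix a strategy that wins the game of radius $6(12r+1)$ within $\ell$ rounds. For $|S|\le\ell$, let $G_S=G^{\mathcal P_S}$. This is an $s$-flip for some $s$ depending only on $\ell$. Call a vertex $v$ *$S$-rich* if $B_{G_S}(v,6r)$ contains a member of $\mathcal A$.

Suppose that (ii) fails. We build a tree of positions, starting from the initial one. At a position $(U,S)$ that is not yet won, let the strategy extend $S$ to $S'$. Choose a maximal set $Z$ of $S'$-rich vertices of $U$ at pairwise distance more than $12r+1$ in $G_{S'}$. Then $|Z|<t$. The children of the position correspond to the replies $u\in Z$.

The size of this tree is bounded in terms of $\ell$ and $t$. Let $\mathcal P$ be the common refinement, over all sets $S'$ that occur, of $\mathcal P_{S'}$ and the partition underlying the flip $G_{S'}$. Then $G^{\mathcal P}$ is an $m$-flip for some $m$ depending only on $\ell$ and $t$. We show that it satisfies (i).

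Suppose that $A\subseteq B_{G^{\mathcal P}}(v,r)$ for some $A\in\mathcal A$. By Theorem 3.3(i), $A\subseteq B_H(v,6r)$ for every $\mathcal P$-flip $H$. So $v$ is $S'$-rich for every $S'$ that occurs. Also $v\notin S'$, since otherwise some $\mathcal P$-flip isolates $v$, whereas $|A|\ge2$.

Consider a position $(U,S)$ of the tree with $v\in U$. It is not won, because $v\notin S$. By maximality of $Z$, some $u\in Z$ has $\mathrm{dist}_{G_{S'}}(u,v)\le12r+1$. Hence $\mathrm{dist}_{S'}(u,v)\le6(12r+1)$, and $v$ remains in the corresponding child position. Starting at the root, we obtain a play that Flipper never wins, a contradiction. ∎

*Proof of Theorem 3.5.* The implication 1 ⇒ 2 is immediate.

**2 ⇒ 3, stability.** Suppose that $\mathcal G$ is not monadically stable, and apply Theorem 3.4(ii).

In the first case, take $\ell=t^{d+1}$ and color the two sides. The order of the vertices $a_i$ is definable by inclusion of their neighborhoods among the $b_j$. Index the $a_i$ lexicographically by $[t]^{d+1}$. For each $j$, mark the first vertex of every interval with a common prefix of length $j$. The order and the marks define the array.

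In the second case, identify the original vertices with the nodes of a complete $t$-ary tree with $t^{d+1}$ leaves. Record the flip, mark the original vertices, and separately mark the subdivision vertices on the edges of the tree. In both a subdivided clique and a web, the only path of length $r+1$ between two original vertices is their subdivided edge. So adjacency in the tree is definable, and so is the array of its leaves.

Both encodings are polynomial, contradicting 2.

**2 ⇒ 3, decomposition.** Fix $r$ and $t\ge2$, and take $s$ and $m\ge t$ from Lemma 3.6. Let $\mathcal T_1$ consist of all graphs on $t$ vertices. Let $F\in\mathcal T_{j+1}$ if some $s$-flip of $F$ has exactly $t$ components, each of radius at most $6r$, and each component $C$ contains a set $A$ with
$$F[A]\in\mathcal T_j\qquad\text{and}\qquad|C|\le(6r+1)|A|.$$
Graphs in $\mathcal T_j$ have at most $((6r+1)t)^j$ vertices.

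We claim that a graph $G\in\mathcal G$ with no induced subgraph in $\mathcal T_{j+1}$ belongs to $\mathcal D_j(r,m)$. This is clear for $j=0$. For $j\ge1$, apply Lemma 3.6 to the family of sets $A$ with $G[A]\in\mathcal T_j$.

In case (ii), join each of the $t$ centers to all vertices of its set $A$ by shortest paths in the $s$-flip. The resulting $t$ vertex sets are disjoint and nonadjacent in that flip. Their union induces a member of $\mathcal T_{j+1}$ in $G$, which is excluded. So (i) holds, and the induction hypothesis applies to every ball. This proves the claim.

If 3 fails for this $r$, the claim shows that $\mathcal G$ contains a member $F$ of $\mathcal T_{d+1}$ for every $t$. Call the vertex sets in the recursive definition of $F$ *blocks*, of levels $d+1,\dots,1$. Blocks of one level are disjoint, and the vertices in the blocks of level $1$ form a $(d+1,t)$-array.

For each level $j$, mark the vertices in blocks of level $j$. For $j\ge2$, also record the flip of each such block on its vertices. There is only one block of level $d+1$. Two vertices share a block of level $j-1$ exactly when

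- both have the mark of level $j-1$,
- they share a block of level $j$, and
- their distance in the flip of that block is at most $12r$.

By downward induction on $j$, these relations are defined by FO formulas independent of $t$. So $\mathcal G$ encodes depth $d+1$ polynomially, contradicting 2.

**3 ⇒ 1.** We prove the following by induction on $d$.

> For every $q$ there is $R$ such that, for every $m$ and every number of colors, there is $t$ for which no formulas of quantifier rank at most $q$ define a $(d+1,t)$-array in a colored graph of $\mathcal D_d(R,m)$.

For $d=0$, take $t=m+1$. For $d\ge1$, take $r,q'$ from Theorem 3.1(i) with $k=2$. Let $R$ be at least $3r+1$ and at least the radius given by induction for $d-1$ and $q'$.

Suppose that an array is defined in $G\in\mathcal D_d(R,m)$. Record a witnessing flip $H$, translate the formulas to $H$, and apply Theorem 3.1(i). Label each array vertex $v$ by its $q'$-type in $H[B_H(v,r)]$. If $t$ is large, the pigeonhole principle, applied level by level from the bottom, gives a $(d+1,t')$-subarray with a single label. Here $t'\ge2$ is as large as we wish.

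Call two vertices of this subarray *far* if their distance in $H$ exceeds $2r+1$. Their balls of radius $r$ are then disjoint and nonadjacent. By Theorem 3.1, the indices of all far pairs have the same length $j_0$ of common prefix.

Fixing the first coordinate gives a $(d,t')$-array $A$. If there is no far pair, or if $j_0=0$, choose any $v\in A$. Otherwise choose a subarray vertex $v\notin A$. In either case, no vertex of $A$ is far from $v$. Hence $B_H(A,r)\subseteq U$, where $U=B_H(v,3r+1)$.

The array $A$ is therefore defined in $G[U]\in\mathcal D_{d-1}(R,m)$ by formulas of quantifier rank at most $q'$, with boundedly many colors. For large $t'$ this contradicts the induction hypothesis. ∎

**Remark 3.7.** In a class of bounded degree, balls of fixed radius have bounded size, so the rank is at most $1$.

By [16], graphs of pathwidth at most $p$ are emptied in $p+1$ rounds, each of which restricts to a ball of fixed radius and deletes boundedly many vertices. A flip can isolate the deleted vertices, and these sparse classes are monadically stable. So the rank is at most $p+1$. Forests with $p+1$ levels show equality.

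### 3.3 Proof of Theorem 1.1

We first remove the distance constraints between different parts of a solution, by a deterministic form of random separation [5]. A *layout* in $H$ is a family of pairwise disjoint and nonadjacent vertex sets, called *pieces*, each with a label in $[k]$.

**Lemma 3.8.** *Fix $k$ and $r$. Suppose that we are given $\varrho$-covers of $H$ with overlap $w$ for all $\varrho=6^i(2r+1)$, $0\le i<k$. We can compute $O((w\log n)^{O(k)})$ layouts, in $O(n^3)$ time each, with the following properties.*

- *Every piece lies in a cluster.*
- *For every tuple $\bar u$ of at most $k$ vertices, some layout has pieces $P_1,\dots,P_\ell$, with labels $1,\dots,\ell$, such that each $P_j$ meets $\bar u$ and each ball $B_H(u_i,r)$ lies in one of them.*

*Proof.* In each cover, keep one cluster for each ball, and number the clusters by distinct integers in $[n]$. A layout is specified by a cover, one of the first $\lceil k^2w\log_2n\rceil+1$ primes $p$, and distinct residues $a_1,\dots,a_\ell$ modulo $p$, where $\ell\le k$.

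A cluster $K$ is *active with label $j$* if its number is $a_j$ modulo $p$. Its piece is
$$P_K=\{v:\ B_H(v,r+1)\subseteq K,\ \text{and no other active cluster contains }B_H(v,r)\}.$$
If $v\in P_K$ and $v'\in P_{K'}$ are equal or adjacent, then $B_H(v',r)\subseteq K$, so $K=K'$. Thus the pieces form a layout.

Given $\bar u$, start with the set $Z$ of its entries and with $\varrho=2r+1$. While two vertices of $Z$ are at distance at most $5\varrho$, delete one of them and multiply $\varrho$ by $6$. This stops after at most $k-1$ steps. Throughout, each ball $B_H(u_i,2r+1)$ lies in $B_H(z,\varrho)$ for some $z\in Z$.

For $z\in Z$, choose a cluster $K_z\supseteq B_H(z,\varrho)$ of the $\varrho$-cover. Clusters have diameter at most $4\varrho$, and the vertices of $Z$ are more than $5\varrho$ apart. So each $u_i$ lies in $K_z$ for exactly one $z$.

At most $kw$ clusters meet $\bar u$, and they include the $K_z$. Consider the differences between the number of a cluster $K_z$ and the number of another cluster meeting $\bar u$. These are at most $k^2w$ nonzero integers, with at most $k^2w\log_2n$ prime divisors in total. Choose a prime $p$ dividing none of them, and use the residues of the $K_z$. These residues are distinct, and the only active cluster containing $u_i$ is its own $K_z$.

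For $v\in B_H(u_i,r)$, we have $B_H(v,r+1)\subseteq K_z$ and $u_i\in B_H(v,r)$. Hence $v\in P_{K_z}$. ∎

**Lemma 3.9.** *Let $\mathcal G$ be hereditary and monadically stable. For all $d,k,q$ there is $R=R(d,k,q)$ with the following property. Fix $m$, $\epsilon>0$, and a formula $\phi$ with between $1$ and $k$ free variables and quantifier rank at most $q$.*

*Given a colored graph $G\in\mathcal G\cap\mathcal D_d(R,m)$, we can in $O(n^{5+\epsilon})$ time either report that no set is feasible, or represent the feasible sets by an expression of depth $d$, fan-in $k$ and size $O(n^{1+\epsilon})$.*

*Proof.* For $d=0$, the graph has bounded size, and we list the solutions. For $d\ge1$, take $r,q'$ from Theorem 3.1(i) and put
$$R_0=\max\{R(d-1,k,q'),\ 4\cdot6^k(2r+1)\},\qquad R=5R_0 .$$

*Finding a flip.* Let $m_1$ be the bound on $|S|$ in Theorem 3.3(ii) for $m$-flips of graphs in $\mathcal G$. Define $\mathcal D'_j$ like $\mathcal D_j(R_0,m)$, but with $S$-flips, $|S|\le m_1$, in place of $m$-flips. Put $m_2=\max\{m,\,m_1+2^{m_1}\}$. Theorem 3.3(ii) and heredity give, by induction on $j$,
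$$\mathcal G\cap\mathcal D_j(R,m)\ \subseteq\ \mathcal D'_j\ \subseteq\ \mathcal D_j(R_0,m_2).$$

Membership in $\mathcal D'_j$ is an FO property. Quantify the elements of $S$, take a disjunction over the boundedly many ways to flip, and relativize the sentence for $\mathcal D'_{j-1}$ to each ball.

We find a witness $S$ for $G\in\mathcal D'_d$ by binary search, using colors to restrict its elements. This takes $O(\log n)$ calls to Theorem 3.4(i). We obtain an $m_2$-flip $H$ such that $G[B_H(v,R_0)]\in\mathcal D_{d-1}(R_0,m_2)$ for every $v$.

*Building the expression.* Record the flip, translate $\phi$ to $H$, and compute the formula $\psi$ of Theorem 3.1(i). Compute covers of $H$ with overlap so small that Lemma 3.8 gives $O(n^{\epsilon/2})$ layouts. We create one product for each choice of

- a layout,
- an ordered partition $(\bar x_1,\dots,\bar x_\ell)$ of the variables into nonempty parts, and
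- $q'$-types $\tau_1(\bar x_1),\dots,\tau_\ell(\bar x_\ell)$ that make $\psi$ true in a disjoint union, in the sense of Theorem 3.1(ii).

Its $j$-th factor is the union, over all pieces $P$ with label $j$, of the solutions of
$$B_H(\bar u_j,r)\subseteq P\quad\text{and}\quad H[P]\models\tau_j(\bar u_j). \tag{3.1}$$
With one more color for the first condition, (3.1) is a formula of quantifier rank $q'$ on $G[P]$. Since $P$ lies in a ball of radius $R_0$ of $H$, induction represents its solutions by an expression of depth $d-1$. We concatenate these expressions over the pieces, and we discard products with an empty factor. The listed sets keep their variable assignments.

*Correctness.* A tuple represented by a product uses pieces with different labels. These pieces are disjoint and nonadjacent in $H$. Their union $U$ contains $B_H(\bar u,r)$, and $H[U]\models\psi(\bar u)$. So the tuple is feasible.

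Conversely, for a feasible tuple, take the layout and pieces given by Lemma 3.8. Partition the variables by piece, and choose the types that the subtuples realize. The resulting product represents the tuple.

*Complexity.* Apply induction with $\epsilon/2$. Each layout gives $O(1)$ products, and its pieces are disjoint. So it contributes size $O(n^{1+\epsilon/2})$ and time $O(n^{5+\epsilon/2})$. Summing over the layouts proves the lemma. ∎

*Proof of Theorem 1.1(a).* By Theorem 3.5, the class is monadically stable and lies in $\mathcal D_d(R,m)$ for some $m$, where $R$ is given by Lemma 3.9. Compute the expression, and apply Lemma 2.1 with a sufficiently large constant $T$. ∎

*Proof of Theorem 1.1(b).* By Theorem 3.5, there are a constant $C$ and fixed formulas $\eta_j$ that, for every $t\ge2$, define a $(d,t)$-array in a colored graph of $\mathcal G$ with $n\le t^C$.

Choose $\delta$ with $(1-d\delta)/\rho_d>1/\rho_d-\epsilon$, and then $b$ with $\delta b>Cc+d$. Put $t=bN$ and identify $[t]$ with $[b]\times[N]$. Give the array vertex $((i_1,n_1),\dots,(i_d,n_d))$ the additional color $(i_1,\dots,i_d)$.

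The formula has one free variable $x_a$ for each $a\in[b]^d$. It requires $x_a$ to have color $a$. For $1\le j<d$, it also requires $\eta_j(x_a,x_{a'})$ whenever $a$ and $a'$ agree in their first $j$ coordinates. This formula does not depend on $N$, and its feasible sets are exactly $\mathcal H(d,b,N)$.

Apply Lemma 2.2, with objectives that ignore the vertices outside the array. For $M=O(n^c)$ we get $\xi=O(N^{Cc+d-\delta b})$, which tends to $0$ as $N\to\infty$. ∎

**Remark 3.10.** On a class of low degree, that is, of maximum degree $n^{o(1)}$, take $H=G$ and use the balls themselves as clusters. The overlap, the number of layouts and the piece sizes are all $n^{o(1)}$. So the solutions of (3.1) can be listed directly, which gives an expression of depth $1$.

With the model-checking algorithm of [19], this yields factor $e/(e-1)+\epsilon$ in $O(n^{1+\epsilon})$ time, improving the factor $2$ of [21]. It is optimal on every infinite class of low degree, because any $t$ vertices form a $(1,t)$-array.

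**Remark 3.11.** On forests we can use the tree of Section 2.3 itself, so $n\le2(bN)^d$. Take $\delta=d^{-2}$ and $b=d^5$, so that $k=d^{5d}$.

A budget of $n^{O(\log k)}$ queries, even multiplied by a function of $k$, grows like $N^{O(d^2\log d)}$. Since $\delta b=d^3$, we have $\xi\to0$ as $N\to\infty$ for every large $d$. By (1.1), the factor is then $\Omega(d)=\Omega(\log k/\log\log k)$. Thus the factor $O(\log k)$ of [21] is optimal up to $O(\log\log k)$.

## 4 Monadic Second-Order Logic on Bounded Treewidth Graphs

### 4.1 Preliminaries

We use the standard translation to tree automata in the following form.

**Theorem 4.1 ([1, 2, 9]).** *Fix a class of bounded treewidth and an MSO formula $\phi(X)$. There are a finite set $Q$ of states and a linear-time algorithm that converts $G$ into a rooted tree with the following properties.*

- *The tree has $n_0=O(n)$ nodes, each with at most two children. The set $V(G)$ is identified with a set of nodes.*
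- *There is an extra edge above the root, with a prescribed state.*
- *Each node has a list of allowed combinations of one bit and states on its incident edges.*
- *$G\models\phi(U)$ exactly when $U$ is the set of nodes with bit $1$ in a run. A run is an assignment of bits to nodes and states to edges that is allowed everywhere.*

*For a class of bounded pathwidth, the tree can be taken to be a path.*

A *fragment* is a connected set $P$ of nodes with at most three boundary edges. For an assignment $\sigma$ of states to these edges, let $\mathcal F(P,\sigma)$ be the family of sets selected by runs on $P$ that agree with $\sigma$. Dynamic programming tests whether this family is empty in $O(|P|)$ time.

**Lemma 4.2.** *For $m\ge18$, a fragment $P$ can be partitioned in linear time into at most $7m$ fragments, each with at most $\max\{1,|P|/m\}$ nodes.*

*Proof.* Repeatedly mark a lowest node whose remaining subtree has more than $|P|/m$ nodes, and remove that subtree. This creates at most $m$ marks. Also mark the nodes incident with boundary edges, and close the marked set under lowest common ancestors. There are now at most $2(m+3)$ marks.

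Use the marked nodes as singletons, together with the components of the unmarked nodes. Each component has at most $|P|/m$ nodes, hangs below a marked node, and has at most one edge leading down. There are at most $6(m+3)\le7m$ parts. ∎

For such a partition $P_1,\dots,P_\ell$ we have
$$\mathcal F(P,\sigma)=\bigcup_\tau\{S_1\cup\dots\cup S_\ell:\ S_i\in\mathcal F(P_i,\tau_i)\}. \tag{4.1}$$
Here $\tau$ ranges over the extensions of $\sigma$ to the $\ell-1$ edges between the parts, and $\tau_i$ is its restriction to the boundary of $P_i$. Call $\tau$ *valid* if all the families $\mathcal F(P_i,\tau_i)$ are nonempty.

### 4.2 Proof of Theorem 1.2

**Upper bounds in (a) and (b).** Put $m=\max\{18,\lceil n_0^{1/(d+1)}\rceil\}$. Apply (4.1) for $d$ levels, keeping only valid assignments. The remaining fragments have at most $m$ nodes, so their families can be listed in $2^{O(m)}$ time.

We obtain an expression of depth $d$, fan-in $7m$ and size at most $(7m|Q|^{7m})^d2^m$. For $T\ge2$, Lemma 2.1 finds a set of value at least $(\rho_d-d/T)\,\mathrm{OPT}$ in time $2^{O(dm\log T)}$.

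For (a), take a large constant $T$. For (b), take $d=\lceil\log n_0/(\epsilon\log\log n_0)\rceil$ and $T=2d(d+1)$. Then $m=O(\log^\epsilon n)$ and $dm\log T=O(\log^{1+\epsilon}n)$. By (1.1), the factor is at most $2(d+1)$.

**Lower bounds.** In the tree of Section 2.3, insert a *choice node* between each internal node and each group of its children. Color the root, the choice nodes and the leaves. The tree has $n=\Theta((bN)^d)$ vertices, and its parent relation is MSO-definable.

Let $\phi(X)$ state that $X$ is the set of leaves in a vertex set $Y$ such that

- $Y$ contains the root and is closed under taking parents,
- each choice node in $Y$ has exactly one child in $Y$, and
- each other node in $Y$ has all its children in $Y$.

This formula is independent of $d$, $b$ and $N$, and its feasible sets are $\mathcal H(d,b,N)$. With $N=\lceil e^2/\delta^2\rceil$, the error in Lemma 2.2 is $\xi\le(M+1)\,n\,e^{-\delta b}$.

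For (a), fix a small $\delta$ and let $b\to\infty$. Since $b=\Theta(n^{1/d})$, any budget $M=2^{o(n^{1/d})}$ gives $\xi\to0$.

For (b), suppose that $M\le2^{\log^cn}$ for an integer $c\ge1$. Put $\delta=d^{-2}$ and $b=d^{c+3}$, and let $d\to\infty$. Then $\log n=\Theta(d\log d)$ and $\delta b=d^{c+1}$, so $\xi=o(1/d)$. By (1.1), the factor on these instances is $\Omega(d)=\Omega(\log n/\log\log n)$.

**Part (c).** Fix a constant $m\ge18$ with $3\log|Q|/\log m\le\epsilon/2$. The following procedure maximizes an objective $g$ over a nonempty family $\mathcal F(P,\sigma)$.

**Algorithm 2.**

1. If $|P|=1$, solve the problem exactly. Otherwise split $P$ by Lemma 4.2, determine the valid assignments, and put $X_0=\emptyset$.
2. For $i=1,\dots,\ell$:
   - For each distinct restriction $\tau_i$ of a valid assignment, recursively compute $S_{i,\tau_i}\in\mathcal F(P_i,\tau_i)$ for the objective $g(\cdot\mid X_{i-1})$.
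   - Let $X_i$ be the union of $X_{i-1}$ and all these sets.
3. Return the best set $\bigcup_i S_{i,\tau_i}$ over all valid $\tau$.

Let $A$ be the returned value, and let $\alpha$ bound the factor of the recursive calls. Each set $S_{i,\tau_i}$ lies in some candidate of step 3. By subadditivity, $g(X_\ell)\le7m|Q|^3A$.

Let $O=\bigcup_iO_i$ be optimal, with assignment $\tau$. By (2.1),
$$g(O)\le g(X_\ell)+\sum_i g(O_i\mid X_{i-1})\le g(X_\ell)+\alpha\sum_i g(S_{i,\tau_i}\mid X_{i-1})\le(7m|Q|^3+\alpha)A.$$
The last inequality holds because $X_{i-1}$ contains $S_{j,\tau_j}$ for every $j<i$. The recursion has depth at most $\lceil\log_mn_0\rceil$, so the factor is $O(\log n)$.

Every objective passed down has the form $f(\cdot\mid X)$, and we keep $X$ in the queried set. A call therefore takes $O(|P|)$ time outside its recursive calls. The fragments at depth $j$ are disjoint, and each is called at most $|Q|^{3j}$ times. The total time is $O(n^{1+\epsilon/2}\log n)$. ∎

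## 5 Monadic Second-Order Logic on Minor-Closed Classes

### 5.1 Preliminaries

A minor-closed class has bounded pathwidth if and only if it excludes a forest [25]. For such a class, Theorem 4.1 gives a path. Add an edge with a prescribed state at its other end as well.

For an interval $I$ of the path, let $\mathcal F(I,p,q)$ be the family of sets selected by runs on $I$ with end states $p$ and $q$. Put
$$R_I=\{(p,q)\in Q^2:\ \mathcal F(I,p,q)\ne\emptyset\}.$$
Concatenating intervals composes their relations. We apply the factorization forest theorem to the finite monoid of binary relations on $Q$.

**Theorem 5.1 (Simon [26]; see [3] for the algorithm).** *In linear time one can compute a tree of intervals, of height bounded in terms of $|Q|$, with the following properties. The root is the whole path, the leaves are single nodes, and the children of an interval partition it. If an interval has more than two children, they all have the same relation $R$, and $R\circ R=R$.*

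### 5.2 Proof of Theorem 1.3

If $\mathcal G$ excludes no forest, it contains all trees, and Theorem 1.2(b) applies. Suppose therefore that $\mathcal G$ has bounded pathwidth.

We maximize an objective $g$ over a nonempty family $\mathcal F(I,p,q)$ by recursion on the tree of Theorem 5.1. A leaf is solved exactly. Let $I$ have children $I_1,\dots,I_\ell$, and let $\alpha\ge1$ bound the factor of the recursive calls. We return the best of two kinds of candidates.

*Single-child candidates.* Consider every $i$ and every pair $(a,b)$ of states that some run from $p$ to $q$ takes at the ends of $I_i$. Recurse on $\mathcal F(I_i,a,b)$. Extend the best set found to a run on $I$, which does not decrease its value.

*Greedy candidates.* Suppose that $\ell\ge3$, and let $R$ be the common relation of the children. It is transitive, so $R\cap R^{-1}$ is an equivalence relation on its domain. Each of its classes $K$ satisfies $K\times K\subseteq R$. Call $K$ *admissible* if also
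$$\{p\}\times K\subseteq R\qquad\text{and}\qquad K\times\{q\}\subseteq R.$$

Fix an admissible class $K$ and a parity. Let $J$ be the set of indices $1<i<\ell$ of that parity, and put $\mathcal F_i=\bigcup_{a,b\in K}\mathcal F(I_i,a,b)$.

Every choice of sets $S_i\in\mathcal F_i$, $i\in J$, extends to a run from $p$ to $q$. Indeed, the gaps before, between and after the chosen children are nonempty sequences of children. By idempotence each gap has relation $R$, which contains the required pair of states.

We process $i\in J$ in increasing order. For the objective $g(\cdot\mid\bigcup_{j\in J,\,j<i}S_j)$, we recurse on all pairs in $K\times K$ and let $S_i$ be the best result. The candidate is an extension of $S=\bigcup_{i\in J}S_i$ to a run.

For any $J'\subseteq J$ and any sets $O_i\in\mathcal F_i$, summing the recursive guarantees gives $\alpha g(S)\ge\sum_{i\in J'}g(O_i\mid S)$. By (2.1),
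$$(\alpha+1)\,g(S)\ \ge\ g\Big(\bigcup_{i\in J'}O_i\Big). \tag{5.1}$$

*Approximation factor.* Let $A$ be the returned value. Take an optimal run, with states $p=q_0,q_1,\dots,q_\ell=q$ at the ends of the children, and let $O_i$ be the set it selects in $I_i$. The single-child candidates give $g(O_i)\le\alpha A$ for every $i$. If $\ell\le2$, the factor is at most $2\alpha$.

Let $\ell\ge3$. Then $(q_i,q_j)\in R$ whenever $i<j$. Call $i$ *exceptional* if $i\in\{1,\ell\}$ or $(q_i,q_{i-1})\notin R$. In the latter case the state $q_{i-1}$ never occurs again in the sequence. So there are at most $|Q|+2$ exceptional indices.

For every other $i$, the states $q_{i-1}$ and $q_i$ lie in a common class, which is admissible by transitivity. Group these indices by class and parity. There are at most $2|Q|$ groups, and (5.1) applies to each. By subadditivity,
$$g\Big(\bigcup_iO_i\Big)\le(|Q|+2)\,\alpha A+2|Q|(\alpha+1)A\le7|Q|\,\alpha A .$$
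The factor at the root is therefore at most $(7|Q|)^h$, where $h$ is the constant height of the tree.

*Running time.* A call makes at most $2|Q|^2$ calls to each child. Its remaining work, including finding the usable state pairs and extending the candidates, takes $O(|I|)$ time. Since the height is constant, the total time is $O(n)$. ∎
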